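# A common strengthening of the Ore-type theorem and Häggkvist's conjecture for large oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a sufficiently large oriented graph on $n$ vertices is Hamiltonian if $\deg^+(x)+\deg(y)+\deg^-(z)\ge(3n-3)/2$ for all distinct $x,y,z$ such that neither $xy$ nor $yz$ is an arc. This contains the exact Ore-type theorem of Chang, Cheng, Dai, Ouyang and Wang, and it proves Häggkvist's 1993 degree-sum conjecture for large $n$. We determine all exceptions when the bound is lowered to $(3n-4)/2$. We also show that, at Ore-degree at least $(3n-9)/4$, a cycle factor forces a Hamilton cycle, and that this bound is sharp.

## 1. Introduction

An *oriented graph* is a digraph without loops or 2-cycles. Paths and cycles are directed. A *cycle factor* is a set of disjoint cycles covering all vertices. A *non-arc* is an ordered pair $xy$ of distinct vertices that is not an arc. The *converse* of a digraph is obtained by reversing all arcs.

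Put $\deg(v)=\deg^+(v)+\deg^-(v)$, and let $\delta^+,\delta^-,\delta$ be the minima of $\deg^+,\deg^-,\deg$. Define
$$\delta^0=\min\{\delta^+,\delta^-\},\qquad \delta^*=\delta^++\delta+\delta^-,\qquad \sigma_2=\min\{\deg^+(x)+\deg^-(y): xy\text{ a non-arc}\}.$$

### Previous results

Each of the following conditions is known to force a Hamilton cycle in an oriented graph of large order $n$.

* $\delta^0\ge(3n-4)/8$ (Keevash, Kühn and Osthus [6]).
* $\sigma_2\ge(3n-3)/4$ (Chang, Cheng, Dai, Ouyang and Wang [2], sharpening an asymptotic result of [7]).
* $\delta^*\ge(3/2+\alpha)n$, for any fixed $\alpha>0$ (Kelly, Kühn and Osthus [7]).

Häggkvist [5] conjectured that $\delta^*>(3n-3)/2$ suffices. The conjecture is restated as open in [2], and to my knowledge the bound of [7] has remained the best result towards it. The later Ore-type theorems [1, 3] concern other orientations of Hamilton cycles.

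### New results

Define
$$\sigma_3=\min\{\deg^+(x)+\deg(y)+\deg^-(z):\ x,y,z\text{ distinct},\ xy\text{ and }yz\text{ non-arcs}\}.$$
Clearly $\sigma_3\ge2\sigma_2$ and $\sigma_3\ge\delta^*$. Consider the following two types of oriented graph, in which all parts are nonempty.

* **(E1)** The vertex set is partitioned into two regular tournaments $X,Y$, with all arcs from $Y$ to $X$. A single vertex counts as a regular tournament.
* **(E2)** The vertex set is partitioned into an independent set $B$, a regular tournament $C$, and an arbitrary oriented graph $D$, where $|B|=|D|+1$. All arcs from $B$ to $C$, from $C$ to $D$ and from $D$ to $B$ are present.

Neither type is Hamiltonian. The first is not strongly connected, and in the second all in-neighbours of $B$ lie in $D$. Both have even order and $\sigma_3\le(3n-4)/2$: take $x\in X$ and $z\in Y$ in (E1), and $x\in C$ and $y,z\in B$ in (E2).

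**Theorem 1.** *There is $n_0$ such that every oriented graph $G$ of order $n\ge n_0$ with $\sigma_3\ge(3n-4)/2$ is Hamiltonian, unless $G$ or its converse is of type (E1) or (E2). In particular, $\sigma_3\ge(3n-3)/2$ forces a Hamilton cycle.*

**Corollary 2.** *Let $G$ be an oriented graph of sufficiently large order $n$.*

*(a) If $\delta^*\ge(3n-3)/2$, then $G$ is Hamiltonian. So Häggkvist's conjecture holds for large $n$, even with a non-strict inequality.*

*(b) If $\sigma_2\ge(3n-4)/4$, then $G$ is Hamiltonian, unless $G$ or its converse is of type (E2) with $|D|=n/4$.*

*Proof.* Part (a) is immediate. For (b), type (E1) has $\sigma_2\le n/2-1$. In type (E2), non-arcs inside $B$ give $\sigma_2\le n-|D|-1$, and non-arcs from $C$ to $B$ give $\sigma_2\le n/2+|D|-1$. Together these force $|D|=n/4$. ∎

The exceptions in (b) have $\sigma_2\le(3n-4)/4$ and $\delta^0\le n/4$. So (b) contains the main theorems of both [2] and [6].

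**Theorem 3.** *An oriented graph of sufficiently large order $n$ with $\sigma_2\ge(3n-9)/4$ is Hamiltonian if and only if it has a cycle factor.*

### Examples

*The bound $(3n-3)/2$ is sharp for every $n$, for both $\sigma_3$ and $\delta^*$.* Take a tournament on $n-1$ vertices with minimum indegree $\lfloor(n-2)/2\rfloor$, and add a vertex dominated by all the others. The result is not Hamiltonian, and $\delta^*=\lceil(3n-3)/2\rceil-1$.

*Theorem 3 fails at $(3n-10)/4$.* Take independent sets $B,D$ of sizes $m+3$ and $m$, and a regular tournament $C$ of order $2m-1$. Add all arcs $B\to C\to D\to B$, and one directed triangle inside $B$. Then $n=4m+2$ and $\sigma_2=3m-1=(3n-10)/4$. Splitting a Hamilton path of $C$ into $m$ paths gives a cycle through all vertices outside the triangle, so there is a cycle factor. In a Hamilton cycle, however, the $m+3$ vertices of $B$ could have only $m$ predecessors in $D$ and two in $B$.

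*Theorem 1 applies to graphs far from both earlier degree-sum conditions.* Add vertices $u,w$ to a regular tournament of order $n-2$. Let $u$ be adjacent to every other vertex and have exactly ten out-neighbours, including $w$. Let $\deg^-(w)=(n-1)/2$ and $\deg^+(w)=\lfloor n/4\rfloor$. For large $n$ we have $\sigma_3\ge3n/2$, while $\sigma_2=n/2+O(1)$ and $\delta^*=5n/4+O(1)$.

### Method and credit

The only result used without proof is the robust expander theorem of Kühn, Osthus and Treglown [8]. The partition into four classes follows [5, 6], and the two-stage linking in Lemma 13 follows Lo, Patel and Yıldız [9]. The sum defining $\sigma_3$ occurs inside the extremal-case computations of [2].

Two difficulties arise that are absent from [2, 6]. The semidegree can be $o(n)$, and the classes of a near-extremal graph no longer have fixed proportions. We use the Gallai–Milgram argument [4] to handle both exactly.

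## 2. Tools

Write $V=V(G)$ and $\overline X=V\setminus X$. For sets $X,Y$, which may overlap, $e(X,Y)$ is the number of arcs with tail in $X$ and head in $Y$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$.

For any distinct vertices $x,z$,
$$\deg^+(x)+\deg^-(z)\ge\min\{\sigma_3-n+1,\ n-2\}.\tag{1}$$
Indeed, if some $y$ lies outside $\{x,z\}\cup N^+(x)\cup N^-(z)$, use $\deg(y)\le n-1$. Otherwise the sum is at least $n-2$. Under the hypothesis of Theorem 1, the right side of (1) is at least $n/2-1$.

### Path systems

A *path system* is a family of vertex-disjoint paths, where a single vertex counts as a path. It is a *path cover* if it covers all vertices. A *linear forest* is the arc set of a path system. A linear forest with $m$ arcs determines a path cover with $n-m$ paths.

Call a system $\mathcal P$ of $p$ paths *reducible* if its vertex set can be partitioned into $p-1$ paths, each starting at a first vertex of $\mathcal P$ and ending at a last vertex of $\mathcal P$. The next lemma is the usual proof of the Gallai–Milgram theorem, keeping track of both ends of the paths.

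**Lemma 4.** *For every irreducible path system $\mathcal P$ there is an irreducible path system $\mathcal Q$, with $V(\mathcal Q)\subseteq V(\mathcal P)$ and the same last vertices, whose first vertices form an independent set.*

*Proof.* Among the irreducible systems inside $V(\mathcal P)$ with the same last vertices, choose $\mathcal Q$ with fewest vertices. Suppose $uv$ is an arc between two of its first vertices. The path starting at $u$ has a second vertex $u'$, since otherwise prepending $u$ to the path of $v$ reduces $\mathcal Q$.

By minimality, $\mathcal Q-u$ is reducible. The reduced system loses only one first vertex, so it has a path starting at $u'$ or at $v$. Prepend $u$ to the path starting at $u'$ if there is one, and otherwise to the path starting at $v$. This reduces $\mathcal Q$, a contradiction. ∎

Applying this to a path cover with fewest paths gives the Gallai–Milgram theorem in the following form.

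> **(GM)** If a largest linear forest of a digraph has $k$ arcs, then some set of $k$ vertices meets every arc.

### Asymptotic conventions

We work with sequences of oriented graphs whose orders $n$ tend to infinity, and we pass to subsequences freely. In particular, the size of any given set may be assumed to be either $o(n)$ or $\Omega(n)$. Estimates concerning a variable vertex are uniform in that vertex. All assertions are for sufficiently large members of the sequence.

Let $P,Q\subseteq V$ be nonempty, with $|P|=|Q|+o(n)$. A *hole in $(P,Q)$* is a pair $(X,Y)$ with $X\subseteq P$, $Y\subseteq Q$ and
$$|X|,|Y|=\Omega(n),\qquad |X|+|Y|=|P|+o(n),\qquad e(X,Y)=o(n^2).$$
A *hole*, without qualification, is a hole in $(V,V)$.

The pair $(P,Q)$ is *hole-free* if it has no hole along any subsequence. It is *robust* if, in addition, every vertex of $P$ has $\Omega(n)$ out-neighbours in $Q$, and every vertex of $Q$ has $\Omega(n)$ in-neighbours in $P$. Changing $P$ and $Q$ in $o(n)$ vertices preserves being hole-free. Deleting $o(n)$ vertices from them preserves being robust.

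### Robust pairs

A digraph on $N$ vertices is a *robust $(\nu,\tau)$-outexpander* if, for every vertex set $U$ with $\tau N<|U|<(1-\tau)N$, at least $|U|+\nu N$ vertices have at least $\nu N$ in-neighbours in $U$. Here 2-cycles are allowed.

> **Theorem (Kühn, Osthus and Treglown [8]).** For every $\gamma\in(0,1)$ there is $\tau>0$ such that, for every $\nu\in(0,\tau]$, every robust $(\nu,\tau)$-outexpander of sufficiently large order $N$ with $\delta^0\ge\gamma N$ is Hamiltonian.

**Lemma 5.** *Let $(P,Q)$ be robust with $|P|=|Q|=N$. Enumerate $P=\{p_1,\dots,p_N\}$ and $Q=\{q_1,\dots,q_N\}$ arbitrarily. Then $\{1,\dots,N\}$ has a cyclic ordering in which $p_iq_j$ is an arc whenever $j$ immediately follows $i$.*

*In particular, $G$ is Hamiltonian if some path cover has $P$ as its set of last vertices and $Q$ as its set of first vertices.*

*Proof.* Define a digraph $J$ on $\{1,\dots,N\}$ with an arc $ij$ whenever $i\ne j$ and $p_iq_j$ is an arc of $G$. Then $N=\Omega(n)$, and $\delta^0(J)\ge\gamma N$ for a constant $\gamma>0$. Take $\tau$ from the theorem above.

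Suppose $J$ is non-Hamiltonian along a subsequence. Then, for some $\nu=o(1)$, a set $U$ witnesses that $J$ is not a robust $(\nu,\tau)$-outexpander. Let $W$ consist of the $N-|U|$ vertices with fewest in-neighbours in $U$. Fewer than $\nu N$ of them have at least $\nu N$ such in-neighbours, so $e_J(U,W)\le2\nu N^2$. Hence $G$ has at most $2\nu N^2+N$ arcs from $\{p_i:i\in U\}$ to $\{q_j:j\in W\}$. These sets form a hole in $(P,Q)$, a contradiction. ∎

**Lemma 6.** *Suppose all but $o(n)$ vertices have outdegree at least $n/2-o(n)$, or the same holds for indegree. Then all but $o(n)$ vertices have both indegree and outdegree $n/2+o(n)$, and $(V,V)$ is hole-free.*

*Proof.* By symmetry, assume the outdegree hypothesis. The average outdegree is less than $n/2$, so all but $o(n)$ vertices have outdegree $n/2+o(n)$. Also, all but $o(n^2)$ pairs are adjacent, so all but $o(n)$ vertices have total degree $n-o(n)$. This proves the first assertion.

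Suppose $(X,Y)$ is a hole. The set $X\cap Y$ spans $o(n^2)$ arcs, so it has size $o(n)$. Hence $\overline{X\cup Y}$ also has size $o(n)$, and
$$\tfrac12|X|n-o(n^2)\le\sum_{x\in X}\deg^+(x)\le\tfrac12|X|^2+o(n^2).$$
This is impossible, since $|X|$ and $n-|X|$ are both $\Omega(n)$. ∎

## 3. Reduction to linear semidegree

From now on, $G$ is a sequence of counterexamples to Theorem 1, or a sequence of counterexamples to Theorem 3. In both cases $G$ is non-Hamiltonian and $\sigma_3\ge(3n-9)/2$. We may replace $G$ by its converse. In this section we show that $\delta^0=\Omega(n)$.

For Theorem 3 this is immediate. If $\deg^+(x)=o(n)$, then $n-o(n)$ vertices have indegree at least $3n/4-o(n)$, which gives too many arcs. The indegree case is symmetric. So for the rest of this section, $G$ is a counterexample to Theorem 1.

**$G$ is strongly connected.** Suppose $V$ is partitioned into nonempty sets $X,Y$ with $e(X,Y)=0$. The average outdegree over $X$ is at most $(|X|-1)/2$, and the average indegree over $Y$ is at most $(|Y|-1)/2$. These bounds sum to $n/2-1$, so (1) forces $G[X]$ and $G[Y]$ to be regular tournaments.

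By symmetry assume $|X|\ge3$. Given $y\in X$, take $x\in N^+(y)$ and $z\in Y$. Then $xy$ and $yz$ are non-arcs, so $\deg(y)\ge(3n-4)/2-(n/2-1)=n-1$. Thus $G$ is of type (E1), a contradiction.

**Lemma 7.** *Every set of $o(n)$ vertices is the set of tails of a linear forest.*

*Proof.* Otherwise there is a set $X$, of size $s=o(n)$, that is minimal among the sets for which this fails. For $x\in X$ put $h(x)=|N^+(x)\setminus X|$, and let $\bar h$ be the average of $h$ over $X$. Strong connectivity gives $\bar h>0$.

**Step 1.** *If $x\in X$ and $h(x)>0$, then there is $y\in X$ such that $xy$ is a non-arc and $y$ is non-adjacent to at least $h(x)$ other vertices of $X$. In particular, $h(x)<s$.*

By minimality, $X\setminus\{x\}$ is the set of tails of a linear forest. So $G[X]$ has a path cover whose last vertices other than $x$ can be matched by arcs into $\overline X$. Choose such a cover $\mathcal P$ with the least number $p$ of paths. It is irreducible.

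The vertex $x$ is a last vertex of $\mathcal P$, and the matching uses all its out-neighbours in $\overline X$; otherwise $X$ would be the set of tails of a linear forest. Hence $p\ge h(x)+1\ge2$.

Take $\mathcal Q$ from Lemma 4, and let $y$ be the first vertex of a path of $\mathcal Q$ not ending at $x$. Since $\mathcal Q$ is irreducible, $xy$ is a non-arc. Also $y$ is non-adjacent to the other $p-1$ first vertices. This proves Step 1.

**Step 2.** *Put $\eta=2s\bar h/(n-2s)$. Then $G[X]$ has minimum outdegree at least $(s-1)/2-\eta$.*

For $z\notin X$ put $f(z)=\deg^-(z)-(n-s-1)/2$. Counting arcs gives $\sum_{z\notin X}f(z)\le s\bar h$. Some vertex of $X$ has outdegree at most $(s-1)/2+\bar h$ in $G$, so (1) gives $f(z)\ge-\bar h$ for all $z\notin X$.

Let $y\in X$. Since $h(y)<s$, the set $\overline X\setminus N^+(y)$ has at least $n-2s$ vertices, and the sum of $f$ over it is at most $2s\bar h$. So there is $z_y\notin X$ such that $yz_y$ is a non-arc and $f(z_y)\le\eta$.

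Now let $x\in X$. If $h(x)>0$, take $y$ from Step 1. The triple $x,y,z_y$ gives
$$\deg^+(x)\ge\frac{3n-4}2-\bigl(n-1-h(x)\bigr)-\frac{n-s-1}2-\eta=\frac{s-1}2+h(x)-\eta.$$
If $h(x)=0$, the same bound follows by applying (1) to $x$ and any $z_y$. Subtracting $h(x)$ proves Step 2.

**Step 3: the contradiction.** If $s$ is bounded, then $\eta=o(1)$, and Step 2 shows that $G[X]$ is a tournament. This contradicts Step 1, since $\bar h>0$.

So assume $s\to\infty$. We have $\eta=o(\bar h)$ and $\bar h<s$, so Lemma 6 applies to the sequence $G[X]$. Let $R=\{v_1,\dots,v_r\}$ be the set of vertices with indegree less than $s/4$ in $G[X]$. Then $r=o(s)$.

If $r=0$, Lemmas 5 and 6 give a Hamilton cycle of $G[X]$. Replacing one of its arcs by an arc that has the same tail and leaves $X$ gives a linear forest with tail set $X$. So $r\ge1$.

Averaging the outdegrees in $G[X]$ over $X\setminus R$ gives
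$$\frac{s-1}2-\eta\le\frac{s-r-1}2+\frac{rs}{4(s-r)}\le\frac{s-1}2-\frac r6.$$
Thus $r\le6\eta=o(\bar h)$. The arcs from $X$ to $\overline X$ form a bipartite graph with $s\bar h$ edges and maximum degree at most $s$. It has a matching of size at least $\bar h/2\ge2r$. Hence there are disjoint arcs $u_1w_1,\dots,u_rw_r$ from $X\setminus R$ to $\overline X$.

By Step 2 and Lemma 6, the pair $(X\setminus\{u_1,\dots,u_r\},\,X\setminus R)$ is robust in $G[X]$. Apply Lemma 5 with $p_i=v_i$ and $q_i=u_i$ for $i\le r$, and with $p_i=q_i$ for $i>r$. Cutting the cyclic ordering at the indices $1,\dots,r$ gives a path cover of $G[X]$ with last vertices $u_1,\dots,u_r$. Adding the arcs $u_iw_i$ gives a linear forest with tail set $X$, a contradiction. ∎

Next, every vertex $y$ has $\deg(y)\ge n/4$. Let $U$ be the set of vertices other than $y$ that are non-adjacent to $y$; we may assume $|U|\ge2$. By averaging, there are distinct $x,z\in U$ with $|N^+(x)\cap U|+|N^-(z)\cap U|\le|U|-1$. Therefore
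$$(3n-4)/2\le|U|-1+3\deg(y)=n-2+2\deg(y),$$
as claimed.

Finally, suppose $\deg^+(x_0)=o(n)$ for some $x_0$. By (1), every other vertex has indegree at least $n/2-o(n)$. By the previous paragraph, $\deg^-(x_0)\ge n/4-o(n)$. Lemma 6 shows that $(V,V)$ is hole-free and that $L=\{v:\deg^+(v)<n/4\}$ has size $o(n)$.

By Lemma 7, there is a linear forest with tail set $L$. Its path cover has $\overline L$ as its set of last vertices, and it has $n-o(n)$ first vertices. These two sets form a robust pair, so $G$ is Hamiltonian by Lemma 5, a contradiction.

The indegree case is symmetric. Hence $\delta^0=\Omega(n)$.

## 4. The structure of a counterexample

This section applies to both theorems. For $S,T\subseteq V$ write
$$A=T\setminus S,\qquad B=S\cap T,\qquad C=S\setminus T,\qquad D=\overline{S\cup T},$$
and let $a,b,c,d$ be their sizes. Put
$$t=|S|+|T|-n=b-d.$$
For a hole $(S,T)$ we have $t=o(n)$.

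A hole is *clean* if every vertex of $S$ has $o(n)$ out-neighbours in $T$, and every vertex of $T$ has $o(n)$ in-neighbours in $S$. Any hole becomes clean on deleting the $o(n)$ vertices with more than $\sqrt{e(S,T)}$ such neighbours. It stays clean if a further $o(n)$ vertices are deleted.

**Lemma 8.** *Let $(S,T)$ be a clean hole.*

*(i) Some $x\in S$ has $\deg^+(x)\le(|S|+b)/2+o(n)$, and some $z\in T$ has $\deg^-(z)\le(|T|+b)/2+o(n)$.*

*(ii) All distinct $x\in S$ and $z\in T$ satisfy $\deg^+(x)+\deg^-(z)\ge n/2+b-o(n)$.*

*Proof.* (i) If $C\neq\emptyset$, take $x\in C$ with at most $c/2$ out-neighbours in $C$. Otherwise take any $x\in S$. Then $\deg^+(x)\le c/2+d+o(n)=(|S|+b)/2+o(n)$. The choice of $z$ is symmetric.

(ii) If $b=o(n)$, use (1). Otherwise there is $y\in B\setminus\{x,z\}$ such that $xy$ and $yz$ are non-arcs. It has $\deg(y)\le n-b+o(n)$, so the bound on $\sigma_3$ gives the claim. ∎

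**Lemma 9.** *If $(S_1,T_1)$ and $(S_2,T_2)$ are holes with $S_1\subseteq S_2$ and $T_2\subseteq T_1$, then $|S_2\setminus S_1|$ and $|T_1\setminus T_2|$ are $o(n)$.*

*Proof.* Delete the same $o(n)$ vertices from all four sets so that both holes are clean. Put $b_i=|S_i\cap T_i|$. By Lemma 8(i), choose $x\in S_1$, and then $z\in T_2\setminus\{x\}$, with
$$\deg^+(x)+\deg^-(z)\le\tfrac12(|S_1|+|T_2|)+\tfrac12(b_1+b_2)+o(n).$$
Lemma 8(ii) applies to $x,z$ in both holes, so the left side is at least $n/2+\max\{b_1,b_2\}-o(n)$. Hence $|S_1|+|T_2|\ge n-o(n)$. Since $|S_i|+|T_i|=n+o(n)$, the lemma follows. ∎

**Lemma 10.** *Let $(S,T)$ be a hole, and let $(P,Q)$ be $(S,\overline T)$ or $(\overline S,T)$. Then $(P,Q)$ is hole-free. Moreover, all but $o(n)$ vertices of $P$ have $\Omega(n)$ out-neighbours in $Q$, and all but $o(n)$ vertices of $Q$ have $\Omega(n)$ in-neighbours in $P$.*

*Proof.* A hole $(X,Y)$ in $(S,\overline T)$ gives a hole $(X,T\cup Y)$. A hole $(X,Y)$ in $(\overline S,T)$ gives a hole $(S\cup X,Y)$. Compared with $(S,T)$, each contradicts Lemma 9.

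For the degree assertions we may assume that $(S,T)$ is clean. Those for vertices of $S$ and of $T$ follow from $\delta^0=\Omega(n)$. By symmetry under taking the converse, it remains to consider out-neighbours of the vertices of $\overline S=A\cup D$.

By Lemma 8, all but at most one $z\in T$ satisfy $\deg^-(z)\ge n/2+b-(|S|+b)/2-o(n)$. Since the hole is clean, this gives
$$|N^-(z)\cap(A\cup D)|\ge a/2+d-o(n).\tag{2}$$

Suppose $a=o(n)$, so that $b=\Omega(n)$. Summing (2) over $B$ gives $e(D,B)\ge bd-o(n^2)$. Thus all but $o(n)$ vertices of $A\cup D$ have at least $b/2$ out-neighbours in $B$.

Suppose $a=\Omega(n)$. By (2), Lemma 6 applies to $G[A]$, so all but $o(n)$ vertices of $A$ have at least $a/3$ out-neighbours in $A$. Summing (2) over $A$ gives $e(D,A)\ge ad-o(n^2)$. So all but $o(n)$ vertices of $D$ have at least $a/2$ out-neighbours in $A$. ∎

Given $S$ and $T$, let $H$ be the spanning subdigraph of $G$ consisting of all arcs from $S$ to $T$.

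**Proposition 11.** *There are a constant $\beta>0$ and sets $S,T$ with the following properties.*

* **(P1)** *$0\le t=o(n)$, and one of $(S,T)$ and $(\overline S,\overline T)$ is a hole.*
* **(P2)** *Both $(S,\overline T)$ and $(\overline S,T)$ are robust.*
* **(P3)** *If $t>0$, then all indegrees and outdegrees in $H$ are at most $2\beta n$.*
* **(P4)** *Each of $a,b,c,d$ is either $o(n)$ or at least $1000\beta n$.*

*Proof.* Since $G$ is non-Hamiltonian and $\delta^0=\Omega(n)$, Lemma 5 gives a hole $(S_0,T_0)$ along a subsequence. Choose $\beta>0$ so small that:

* $\delta^0\ge2\beta n$;
* the degree bounds of Lemma 10 for $(S_0,T_0)$ hold with $\beta n$;
* each of the four classes of $(S_0,T_0)$ has size $o(n)$ or at least $2000\beta n$.

Call $(S,T)$ *admissible* if:

* each vertex of $S$ has at least $\beta n$ out-neighbours in $\overline{T_0}$, and each vertex of $\overline S$ has at least $\beta n$ out-neighbours in $T_0$;
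* each vertex of $T$ has at least $\beta n$ in-neighbours in $\overline{S_0}$, and each vertex of $\overline T$ has at least $\beta n$ in-neighbours in $S_0$.

Start with $(S,T)=(S_0,T_0)$. Only $o(n)$ vertices violate these conditions. Since $\delta^0\ge2\beta n$, each violation is repaired by switching that vertex's membership of $S$ or of $T$. We obtain an admissible pair with $|t|=o(n)$. If $t<0$, replace $S,T,S_0,T_0$ by their complements. This preserves admissibility and changes the sign of $t$.

While $t>0$, perform one of the following moves if possible:

* remove from $S$ a vertex with at least $\beta n$ out-neighbours in $T_0$;
* remove from $T$ a vertex with at least $\beta n$ in-neighbours in $S_0$.

Each move preserves admissibility and lowers $t$ by one. So the final pair differs from $(S_0,T_0)$ in $o(n)$ vertices, which gives (P1) and (P4). Admissibility and Lemma 10 give (P2). The stopping rule gives (P3). ∎

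Fix such $S$ and $T$. Assign a *type* to each path according to its ends:

| | ends in $S$ | ends in $\overline S$ |
|---|---|---|
| starts in $T$ | type B | type A |
| starts in $\overline T$ | type C | type D |

A one-vertex path has the type of its class.

**Lemma 12.** *In the path cover determined by a linear forest $F$, the number of paths of type B minus the number of type D equals $t-e_F(S,T)+e_F(\overline S,\overline T)$.*

*Proof.* The difference is the number of paths ending in $S$, plus the number starting in $T$, minus the total number of paths. For $F=\emptyset$ this is $t$. Adding an arc $uv$ changes it by $1-\mathbf 1_{u\in S}-\mathbf 1_{v\in T}$. ∎

**Lemma 13.** *There is no linear forest $F$ with $o(n)$ arcs such that $e_F(S,T)-e_F(\overline S,\overline T)=t$ and the path cover of $F$ has a path of type B or D.*

*Proof.* Suppose $F$ is such a forest. By Lemma 12, we can list the paths of types B and D as $B_1,\dots,B_r$ and $D_1,\dots,D_r$, with $r\ge1$.

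Let $P$ be the set of last vertices lying in $S$, and $Q$ the set of first vertices lying in $\overline T$. By (P2), $(P,Q)$ is robust. For $i\le r$, let $p_i$ be the last vertex of $B_i$ and $q_i$ the first vertex of $D_i$. Give each path of type C its own index $i>r$, and let $p_i$ and $q_i$ be its last and first vertices.

Apply Lemma 5 and cut the cyclic ordering at $1,\dots,r$. This joins all paths of types B, C and D into $r$ disjoint paths. Each begins with some $B_i$ and ends with some $D_j$, so each has type A.

We now have a path cover of $G$ in which all paths have type A. Its last vertices are all but $o(n)$ vertices of $\overline S$, and its first vertices are all but $o(n)$ vertices of $T$. By (P2) and Lemma 5, $G$ is Hamiltonian, a contradiction. ∎

## 5. Proofs of Theorems 1 and 3

Let $k$ be the largest number of arcs in a linear forest of $H$. By (GM), a set $K$ of $k$ vertices meets every arc from $S$ to $T$. By (P3),
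$$e(S,T)\le4\beta nk\qquad\text{if }t>0.\tag{3}$$

Vertices of $D$ are isolated in $H$. So if $D\ne\emptyset$, Lemma 13 forbids a linear forest with exactly $t$ arcs in $H$. Therefore
$$D\ne\emptyset\quad\Longrightarrow\quad t\ge1\ \text{ and }\ k\le t-1.\tag{4}$$

### Case 1: $b=o(n)$

Here $d=o(n)$. By (P1), one of $(C,A)$ and $(A,C)$ is a hole; call it $(X,Y)$. In particular $a,c\ge1000\beta n$.

The average of $\deg^+(x)+\deg^-(z)$ over $X\times Y$ is at most $n/2+o(n)$, and all but $o(n^2)$ of these pairs are non-arcs. So some non-arc $x_0z_0$ satisfies
$$\deg^+(x_0)+\deg^-(z_0)\le n/2+o(n).\tag{5}$$
This violates the hypothesis of Theorem 3. Hence we are in the setting of Theorem 1, so $\sigma_3\ge(3n-4)/2$ and $G$ is strongly connected.

**Claim.** *If $D=\emptyset$, then $t\ge2$ and $k\le t$.*

*Proof.* Here $b=t$. By (5), at least $n/2-o(n)$ vertices lie outside $\{x_0,z_0\}\cup N^+(x_0)\cup N^-(z_0)$. By the bound on $\sigma_3$, each has degree $n-o(n)$. Thus $e(A,C)+e(C,A)=\Omega(n^2)$.

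We may assume $e(A,C)=\Omega(n^2)$. Indeed, if $t>0$ and $e(C,A)=\Omega(n^2)$, then a matching of $t$ arcs from $C$ to $A$ contradicts Lemma 13. If $t=0$, then complementing $S$ and $T$ preserves (P1)–(P4) and $B=D=\emptyset$, and it exchanges $A$ and $C$.

Suppose $H$ has a linear forest with $t+1$ arcs. Add an arc from $A$ to $C$ that is vertex-disjoint from these arcs. It goes from $\overline S$ to $\overline T$ and forms a path of type B, contradicting Lemma 13. So $k\le t$.

A shortest path from $C$ to $A$ has all its internal vertices in $B$. It therefore lies in $H$ and has type D. It has at least one arc and at most $k\le t$ arcs. By Lemma 13 it does not have exactly $t$ arcs. Hence $t\ge2$. ∎

By the Claim and (4), we have $t\ge1$ and $k\le t=o(n)$ whether or not $D$ is empty. Let $k_A,k_B,k_C$ be the numbers of vertices of $K$ in $A,B,C$, and put $b'=b-k_B$. Averaging over $C\setminus K$ and using (3), we find $x\in C\setminus K$ with
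$$\deg^+(x)\le\frac{c-k_C-1}2+k_C+d+\frac{e(S,T)}{c-k_C}\le\frac{c+k_C-1}2+d+\frac k{100}.$$
Symmetrically, some $z\in A\setminus K$ has $\deg^-(z)\le(a+k_A-1)/2+d+k/100$.

If $b'\ge1$, take $y\in B\setminus K$. Then $xy$ and $yz$ are non-arcs, and $\deg(y)\le n-b'$ because $B\setminus K$ is independent. If $b'=0$, use (1). In either case,
$$\deg^+(x)+\deg^-(z)\ge n/2-2+\max\{b',1\}.$$
Since $a+c=n-2d-t$ and $k_A+k_C\le k-k_B$, we obtain
$$\max\{b',1\}\le d+1-\frac t2+\frac{k-k_B}2+\frac k{50}.\tag{6}$$

Suppose $D\ne\emptyset$. Substituting $b'=d+t-k_B$ in (6) and using (4) gives
$$\frac{3t}2-1\le\frac{k+k_B}2+\frac k{50}\le\frac{51}{50}(t-1),$$
which is false for $t\ge1$.

Suppose $D=\emptyset$. Then $k-k_B\le t-k_B=b'$, so (6) gives
$$\frac12\le\max\{b',1\}-\frac{b'}2\le1-\frac t2+\frac t{50},$$
which is false for $t\ge2$. So Case 1 cannot occur.

### Case 2: $b=\Omega(n)$

Now $D\ne\emptyset$, so $t\ge1$ and $k\le t-1=o(n)$. Taking the converse and exchanging $S$ and $T$ if necessary, assume $c\ge a$.

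If $c=o(n)$, then $B\setminus K$ is an independent set of size $n/2-o(n)$. Averaging over ordered triples of its vertices gives $\sigma_3\le n+o(n)$, a contradiction. Hence $b,c\ge1000\beta n$.

For $z\in T$ put $g(z)=\deg^-(z)-d-a/2$. We claim that
$$\sigma_3\le\frac{3n-4}2-\frac32(t-1)+g(z)+\frac k{50}\qquad\text{for every }z\in T.\tag{7}$$

To see this, use (3) and averaging to choose $x\in C$ with $\deg^+(x)\le(c-1)/2+d+k/250$. By (P3), at least $b-4\beta n-1\ge b/2$ vertices $y\in B\setminus\{z\}$ make both $xy$ and $yz$ non-arcs. The degrees in $G[B]$ sum to at most $8\beta nk$. So one such $y$ has $\deg(y)\le n-b+4k/250$. Adding the bounds for $x,y,z$, and substituting $b=d+t$ and $c=n-a-2d-t$, gives (7).

We next find $z\in T$ with
$$g(z)\le k-\tfrac12\min\{a,1\}.\tag{8}$$
Every in-neighbour of a vertex in $T\setminus K$ lies in $(A\setminus K)\cup D\cup K$. If $A\setminus K\ne\emptyset$, take $z$ in this set with at most $(a-1)/2$ in-neighbours in it; then $g(z)\le k-1/2$. Otherwise take $z\in B\setminus K$; then $g(z)\le k-a/2$. This proves (8).

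Combining (7), (8) and $k\le t-1$, we get
$$\sigma_3\le\frac{3n-4}2-\frac{12}{25}(t-1)-\frac12\min\{a,1\}.\tag{9}$$

**End of the proof of Theorem 1.** Here (9) forces $t=1$ and $a=0$. So $k=0$, and there is no arc from $B\cup C$ to $B$. Also $n=c+2d+1$.

Let $x$ have least outdegree among the vertices of $C$, and let $y,z$ be any distinct vertices of $B$. Then
$$\frac{3n-4}2\le\deg^+(x)+\deg(y)+\deg^-(z)\le\Bigl(\frac{c-1}2+d\Bigr)+(c+d)+d=\frac{3n-4}2.$$
So equality holds in each of the three bounds.

* Equality for every $z$ shows that all arcs from $D$ to $B$ are present.
* Equality for every $y$ shows that all arcs from $B$ to $C$ are present.
* Equality for $x$ shows that $G[C]$ is a regular tournament and that all arcs from $C$ to $D$ are present, because $(c-1)/2+d$ also bounds the average outdegree over $C$.

Thus $G$ is of type (E2), a contradiction. ∎

**End of the proof of Theorem 3.** Here $\sigma_3\ge(3n-9)/2$, so (9) gives $k\le t-1\le5$.

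Among the subdigraphs of $H$ with all indegrees and outdegrees at most one, choose $M$ with the most arcs and, subject to that, the fewest cycles. A cycle factor of $G$ has at least $|S|-|\overline T|=t$ arcs from $S$ to $T$. So $M$ has at least $t>k$ arcs, and therefore contains a cycle.

Let $p$ be the number of arcs of $M$ that lie on no cycle of $M$. These arcs, together with two arcs of one cycle, form a linear forest, since every cycle has length at least three. Hence $p\le k-2\le t-3$.

Let $A_0$ be the set of vertices of $A$ that are not heads of arcs of $M$. No vertex of $A$ lies on a cycle of $H$, so $|A\setminus A_0|\le p$. Choose $z$ as follows.

* If $A_0\ne\emptyset$, take $z\in A_0$ with at most $|A_0|/2$ in-neighbours in $A_0$.
* Otherwise take $z\in B$ that is not a head in $M$. This is possible because $M$ has at most $2k\le10$ arcs.

In both cases $z$ is not a head in $M$, and it has at most $|A_0|/2+|A\setminus A_0|\le(a+p)/2$ in-neighbours in $A$.

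Let $u\in S$ be an in-neighbour of $z$. Then $M$ contains an arc $uu'$, since otherwise $uz$ could be added to $M$. This arc is not on a cycle of $M$, since otherwise replacing it by $uz$ would lower the number of cycles. So $z$ has at most $p$ in-neighbours in $S$.

Since $V=A\cup S\cup D$, it follows that $g(z)\le3p/2\le3(t-3)/2$. Now (7) gives
$$2\sigma_2\le\sigma_3\le\frac{3n-10}2+\frac1{10}<\frac{3n-9}2,$$
a contradiction. ∎

The proof gives no explicit value of $n_0$, and it does not settle Häggkvist's conjecture for small $n$.

## References

1. J. Cai, G. Wang, Y. Wang and Z. Zhang, *Ore-type condition for antidirected Hamilton cycles in oriented graphs*, arXiv:2511.11302.
2. Yulin Chang, Y. Cheng, T. Dai, Q. Ouyang and G. Wang, *An exact Ore-degree condition for Hamilton cycles in oriented graphs*, arXiv:2507.04273.
3. Yufei Chang, Y. Cheng, Z. Wang, S. Wei and J. Yan, *An Ore-type theorem for oriented discrepancy of Hamilton cycles*, arXiv:2603.18915.
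4. T. Gallai and A. N. Milgram, *Verallgemeinerung eines graphentheoretischen Satzes von Rédei*, Acta Sci. Math. (Szeged) 21 (1960), 181–186.
5. R. Häggkvist, *Hamilton cycles in oriented graphs*, Combin. Probab. Comput. 2 (1993), 25–32.
6. P. Keevash, D. Kühn and D. Osthus, *An exact minimum degree condition for Hamilton cycles in oriented graphs*, J. London Math. Soc. 79 (2009), 144–166.
7. L. Kelly, D. Kühn and D. Osthus, *A Dirac-type result on Hamilton cycles in oriented graphs*, Combin. Probab. Comput. 17 (2008), 689–709.
8. D. Kühn, D. Osthus and A. Treglown, *Hamiltonian degree sequences in digraphs*, J. Combin. Theory Ser. B 100 (2010), 367–380.
9. A. Lo, V. Patel and M. A. Yıldız, *Hamilton cycles in dense regular digraphs and oriented graphs*, J. Combin. Theory Ser. B 164 (2024), 119–160.
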